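\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\act}{\triangleright}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
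\newcommand{\cN}{\mathcal{N}}
\newcommand{\Linf}{\mathrm{L}^\infty}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\begin{document}

\title{Homogeneous spaces of finite volume for quantum doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a complex quantum group, such as the quantum Lorentz group, contains a lattice once arbitrary coideals are admitted in place of quantum subgroups. The answer is negative. The quantum double of a compact quantum group has a lattice in this wide sense if and only if the compact quantum group is of Kac type. For $q$-deformed complex semisimple groups no discreteness assumption is needed: we determine all coideals carrying an invariant normal state and show that they are algebras of functions on quotients of a finite abelian group. An example shows that homogeneous spaces of finite volume which are not embeddable do exist.
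\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the analysis on a semisimple Lie group takes place on its quotients by lattices. Complex semisimple groups have $q$-deformations which are locally compact quantum groups. The first of them, the quantum Lorentz group, was built by Podle\'s and Woronowicz \cite{PW} as the quantum double of $\mathrm{SU}_q(2)$, and the same construction works in every rank (see \cite{VY}). It is therefore natural to look for quantum counterparts of spaces like $\mathrm{SL}(2,\CC)/\mathrm{SL}(2,\mathbb{Z}[i])$.

Lattices in locally compact quantum groups were defined by Brannan, Chirvasitu and Viselter \cite{BCV} as discrete closed quantum subgroups of finite covolume. They observed that if $\GG$ is a compact quantum group of Kac type, then $\hh{\GG}$ is a lattice in the quantum double of $\GG$. The $q$-deformations are not of Kac type. Kitamura \cite{Kit} classified the discrete quantum subgroups of their doubles and proved that the double of a compact quantum group which is not of Kac type has no lattices.

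This does not yet exclude the spaces we are looking for, because a classical subgroup usually survives $q$-deformation only as a coideal. The basic examples are the quantum spheres of Podle\'s \cite{Pod}. The quantization of $\mathrm{SL}(2,\mathbb{R})\subset\mathrm{SL}(2,\CC)$ given by De~Commer and Dzokou Talla \cite{DCDT} is also a coideal and not a quantum subgroup. So two questions remain:
\begin{itemize}
\item[$\blacktriangleright$] can the double of a compact quantum group which is not of Kac type contain a lattice in the sense of coideals?
\item[$\blacktriangleright$] does a complex semisimple quantum group have any interesting embeddable homogeneous space of finite volume?
\end{itemize}
As far as we know, neither has been answered before. In this paper we answer both. Theorem \ref{lattices} extends Kitamura's result on lattices to coideals, for every compact quantum group. Theorem \ref{density} lists all embeddable homogeneous spaces of finite volume of a complex semisimple quantum group, and all of them turn out to be finite sets. It may be regarded as a very strong form of the Borel density theorem. We do not consider lattices in the real forms.

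The two theorems have different proofs. The first uses the co-duality for coideals of Kasprzak and So{\l}tan \cite{KS} together with the fact, also central to \cite{Kit}, that finite-dimensional representations see only the Kac part of a compact quantum group \cite{Bohr}. The second is an argument about the geodesic flow. It rests on a feature with no classical analog: the von Neumann algebra of a quantum flag manifold is atomic.

Section \ref{prelSect} fixes the conventions. In Section \ref{volSect} we define finite volume and lattices for coideals and introduce the Koopman representation. Section \ref{latSect} deals with lattices in general quantum doubles and Section \ref{qSect} with the complex semisimple quantum groups. In Section \ref{exSect} we show that embeddability cannot be dropped from Theorem \ref{density}.

\section{Preliminaries}\label{prelSect}

Let $\HH$ be a locally compact quantum group \cite{KV}. We use the right Kac--Takesaki operator $W\in\Linf(\hh{\HH})\vtens\Linf(\HH)$, so that $\Delta_\HH(x)=W(x\tens\I)W^*$. A \emph{coideal} of $\HH$ is a unital von Neumann subalgebra $\sN\subset\Linf(\HH)$ with $\Delta_\HH(\sN)\subset\Linf(\HH)\vtens\sN$. One thinks of $\sN$ as the algebra of an embeddable homogeneous space. Its \emph{co-dual} is $\dd{\sN}=\sN'\cap\Linf(\hh{\HH})$, which plays the role of the group von Neumann algebra of the stabilizer.

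\begin{theorem}[{\cite[Section 3]{KS}}]\label{codual}
If $\sN$ is a coideal of $\HH$, then $\dd{\sN}$ is a coideal of $\hh{\HH}$ and $\sN=\dd{\sN}'\cap\Linf(\HH)$.
\end{theorem}

A unitary representation of $\hh{\HH}$ on a Hilbert space $\sK$ is a unitary $V\in\Linf(\hh{\HH})\vtens\B(\sK)$ with $(\Delta_{\hh{\HH}}\tens\id)V=V_{23}V_{13}$. By \cite{Kus} these correspond bijectively to non-degenerate representations $\phi$ of $\C_0^{\mathrm{u}}(\HH)$ on $\sK$. If $\lambda$ denotes the reducing morphism, then
\begin{equation}\label{implement}
V\bigl(\lambda(x)\tens\I\bigr)V^*=(\lambda\tens\phi)\Delta^{\mathrm{u}}_\HH(x),\qquad x\in\M\bigl(\C_0^{\mathrm{u}}(\HH)\bigr).
\end{equation}

For compact quantum groups we follow \cite{NT}. Let $\GG$ be one, with Hopf $*$-algebra $(\Pol(\GG),\Delta,\varepsilon,S)$ and Haar state $h$. Each finite-dimensional unitary representation $u=(u_{ij})$ comes with a canonical positive invertible matrix $Q$ such that $\Tr Q=\Tr Q^{-1}$. These matrices are compatible with tensor products and subrepresentations. We always use bases in which $Q$ is diagonal, with entries $Q_i$. The matrix $\bar{u}$ with entries $\bar{u}_{ij}=Q_i^{1/2}Q_j^{-1/2}u_{ij}^*$ is again a unitary representation, which means that
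\begin{equation}\label{twisted}
\sum_jQ_j^{-1}u_{ij}^*u_{kj}=\delta_{ik}Q_i^{-1}\I,\qquad\sum_iQ_iu_{ij}u_{il}^*=\delta_{jl}Q_j\I.
\end{equation}
If $u$ is irreducible, then $h(u_{ij}u_{ij}^*)=Q_j/\Tr Q$. The quantum group $\GG$ is of \emph{Kac type} if all matrices $Q$ are equal to $\I$ or, equivalently, if $h$ is a trace.

Choose representatives $u^\beta\in\B(\sH_\beta)\tens\Pol(\GG)$ of the classes $\beta\in\Irr\GG$. Put $\ell^\infty(\hh{\GG})=\prod_\beta\B(\sH_\beta)$ and $w=\bigoplus_\beta u^\beta$. The comultiplication of $\hh{\GG}$ is determined by $(\hh{\Delta}\tens\id)w=w_{23}w_{13}$. Its counit $\hh{\varepsilon}$ is evaluation at the trivial representation.

The \emph{quantum double} $\DD$ of $\GG$ (\cite{PW}, see also \cite[Section 2]{DCK}) is given by
\begin{equation}\label{double}
\Linf(\DD)=\Linf(\GG)\vtens\ell^\infty(\hh{\GG}),\qquad\Delta_\DD(c\tens y)=w_{23}\,\Delta(c)_{13}\,\hh{\Delta}(y)_{24}\,w_{23}^*.
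\end{equation}
The same formula describes the comultiplication of $\C_0^{\mathrm{u}}(\DD)=\C^{\mathrm{u}}(\GG)\tens\mathrm{c}_0(\hh{\GG})$. The left translation actions of $\GG$ and $\hh{\GG}$ on $\Linf(\DD)$ are
\[
\delta(c\tens y)=\Delta(c)\tens y,\qquad\hh{\delta}(c\tens y)=w_{12}\,c_2\,\hh{\Delta}(y)_{13}\,w_{12}^*,
\]
and $\Delta_\DD=(\id\tens\hh{\delta})\circ\delta$.

We encode $\hh{\delta}$ by writing its $\beta$-component as the matrix $(u^\beta_{ij}\act x)_{i,j}$. This turns $\Linf(\DD)$ into a left $\Pol(\GG)$-module algebra with $(c\act x)^*=S(c)^*\act x^*$. For every finite-dimensional unitary representation $u$ the map $x\mapsto(u_{ij}\act x)_{i,j}$ is a normal unital $*$-homomorphism. In particular each map $x\mapsto u_{ii}\act x$ is unital and completely positive. The definitions give
\begin{equation}\label{adjoint}
u_{ij}\act(c\tens\I)=\sum_ku_{ik}\,c\,u_{jk}^*\tens\I,
\end{equation}
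and $(\id\tens\Delta)w=w_{12}w_{13}$ gives the Yetter--Drinfeld relation
\begin{equation}\label{YD}
\sum_k\delta(u_{ik}\act x)(u_{kj}\tens\I)=\sum_k(u_{ik}\tens\I)\bigl(\id\tens(u_{kj}\act\,\cdot\,)\bigr)\delta(x).
\end{equation}
Finally, as in any module algebra, we have in Sweedler's notation
\begin{equation}\label{parts}
y\,(c\act x)=c_{(2)}\act\Bigl(\bigl(S^{-1}(c_{(1)})\act y\bigr)x\Bigr).
\end{equation}

\section{Coideals of finite volume}\label{volSect}

\begin{definition}\label{defLattice}
Let $\sN$ be a coideal of a locally compact quantum group $\HH$.
\begin{enumerate}
\item We say that $\sN$ has \emph{finite volume} if it has an invariant normal state, that is, a normal state $\omega$ such that $(\id\tens\omega)\Delta_\HH(x)=\omega(x)\I$ for all $x\in\sN$.
\item We say that $\sN$ has \emph{discrete stabilizer} if $\dd{\sN}$ has an invariant normal state and is generated by linear combinations of matrix elements of finite-dimensional unitary representations of $\hh{\HH}$.
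\item If both conditions hold, we call $\dd{\sN}$ a \emph{coideal lattice} in $\HH$.
\end{enumerate}
\end{definition}

\begin{example}\label{quot}
Let $\LL$ be a closed quantum subgroup of $\HH$ and $\sN=\Linf(\HH/\LL)$. Then $\dd{\sN}=\Linf(\hh{\LL})$ by \cite[Section 3]{KS}. This algebra has an invariant normal state exactly when $\hh{\LL}$ is compact, and it is then generated by matrix elements of finite-dimensional unitary representations. Thus for coideals of quotient type Definition \ref{defLattice} gives back the lattices of \cite{BCV}.
\end{example}

From now on $\sN$ is a coideal of the quantum double $\DD$ of a compact quantum group $\GG$. We write $\odot$ for the algebraic tensor product and put $\cN=\sN\cap\bigl(\Pol(\GG)\odot\ell^\infty(\hh{\GG})\bigr)$. The next proposition collects some standard facts.

\begin{proposition}\label{basic}
The algebra $\sN$ is invariant under $\delta$ and $\hh{\delta}$, and $\cN$ is a weakly dense $*$-subalgebra of $\sN$ preserved by $\act$. If $\omega$ is an invariant normal state on $\sN$, then
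\begin{enumerate}
\item\label{basic1} $\omega$ is invariant for both $\delta$ and $\hh{\delta}$,
\item\label{basic2} $\omega$ is faithful,
\item\label{basic3} if $(\sH,\Lambda)$ is the GNS construction for $\omega$, then $c\,\Lambda(x)=\Lambda(c\act x)$ defines a $*$-representation of $\Pol(\GG)$ by bounded operators on $\sH$.
\end{enumerate}
\end{proposition}

\begin{proof}
We obtain $\delta$ from $\Delta_\DD$ by applying $\hh{\varepsilon}$ to the second leg. Hence $\delta$ preserves $\sN$ and $\omega$. The algebra $\cN$ is the sum of the spectral subspaces of this action of $\GG$, so it is weakly dense. Given $x\in\cN$, choose a normal functional $\theta$ on $\Linf(\GG)$ which agrees with $\varepsilon$ on $\I$ and on the finite-dimensional first leg of $\delta(x)$. Then $\hh{\delta}(x)=(\theta\tens\id)\Delta_\DD(x)$. By density $\hh{\delta}$ preserves $\sN$ and $\omega$. The formula for $\hh{\delta}$ shows that $\act$ preserves $\cN$. This proves the first statement and \eqref{basic1}.

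Ad \eqref{basic2}. Let $p$ be the support of $\omega$. The map $E=(h\tens\id)\circ\delta$ is a faithful normal conditional expectation onto the fixed points of $\delta$, and $\omega=\omega\circ E$. Therefore $p$ is also the support of the restriction of $\omega$ to the fixed points, and $\delta(p)=\I\tens p$. Next, $(\id\tens\omega)\hh{\delta}(\I-p)=0$, so $\bigl(c\act(\I-p)\bigr)p=0$ for all $c$. By \eqref{parts} we also get $(\I-p)(c\act p)=0$. These two relations say that $\hh{\delta}(p)=\I\tens p$. Thus $\Delta_\DD(p)=\I\tens p$, which forces $p=\I$.

Ad \eqref{basic3}. Since $\omega(c\act x)=\varepsilon(c)\omega(x)$, formula \eqref{parts} gives
\[
\omega\bigl(y^*(c\act x)\bigr)=\omega\bigl((S^{-1}(c)\act y^*)x\bigr)=\omega\bigl((c^*\act y)^*x\bigr).
\]
So we have a $*$-representation on $\Lambda(\sN)$. It is bounded because $\Pol(\GG)$ is spanned by entries of unitary matrices.
\end{proof}

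We call the representation in \eqref{basic3} the \emph{Koopman representation}.

\section{Lattices in quantum doubles}\label{latSect}

For a finite-dimensional unitary representation $u$ of $\GG$ consider the matrix
\[
b=u(Q\tens\I)u^*,\qquad b_{ij}=\sum_kQ_k\,u_{ik}u_{jk}^*.
\]
When $\GG$ is a $q$-deformation, the elements $b_{ij}$ are functions on the quantum flag manifold. The next proposition then says that a discrete stabilizer always lies in the Borel subgroup.

\begin{proposition}\label{borel}
If $\sN$ has discrete stabilizer, then $b_{ij}\tens\I\in\sN$ for all $u$, $i$ and $j$.
\end{proposition}

\begin{proof}
Let $\pi$ be a finite-dimensional unital $*$-representation of $\Pol(\GG)$. It is known that $(\id\tens\pi)u$ commutes with $Q\tens\I$ (cf.~\cite{Bohr}), and we recall why. Let $p_{ij}$ be the normalized trace of $\pi(u_{ij}u_{ij}^*)$. The matrix $(p_{ij})$ is doubly stochastic, and $\sum_iQ_ip_{ij}=Q_j$ by \eqref{twisted}. Hence
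\[
\sum_{i,j}p_{ij}(Q_i-Q_j)^2=2\sum_jQ_j^2-2\sum_jQ_j\sum_iQ_ip_{ij}=0,
\]
so $\pi(u_{ij})=0$ whenever $Q_i\neq Q_j$. Consequently $\pi(b_{kl})=\delta_{kl}Q_k\I$.

Now let $V$ be a finite-dimensional unitary representation of $\hh{\DD}$ and let $\phi$ be the corresponding representation of $\C_0^{\mathrm{u}}(\DD)$. By \eqref{double}
\[
\Delta^{\mathrm{u}}_\DD(b_{ij}\tens\I)=\sum_{k,l}u_{ik}u_{jl}^*\tens w(\I\tens b_{kl})w^*\tens\I.
\]
We apply $\phi$ to the last two legs. By the first paragraph $\phi(b_{kl}\tens\I)$ is the scalar $\delta_{kl}Q_k$, so the conjugation by $w$ disappears. By \eqref{implement} we get
\[
V(b_{ij}\tens\I\tens\I)V^*=b_{ij}\tens\I\tens\I.
\]
Thus $b_{ij}\tens\I$ commutes with the matrix elements of $V$ and with their adjoints. Since $V$ was arbitrary, it commutes with $\dd{\sN}$. By Theorem \ref{codual} it belongs to $\sN$.
\end{proof}

\begin{theorem}\label{lattices}
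Let $\GG$ be a compact quantum group. The quantum double of $\GG$ contains a coideal lattice if and only if $\GG$ is of Kac type.
\end{theorem}

\begin{proof}
If $\GG$ is of Kac type, then $\hh{\GG}$ is a lattice in $\DD$, as shown in \cite{BCV}. Indeed $\Linf(\DD/\hh{\GG})=\Linf(\GG)\tens\I$, and the trace $h$ is invariant by \eqref{adjoint} and \eqref{twisted}. By Example \ref{quot} this gives a coideal lattice.

Conversely, let $\sN$ have discrete stabilizer and an invariant normal state $\omega$. Let $u$ be irreducible of dimension $n$. By Proposition \ref{borel} the elements $b_{ij}\tens\I$ lie in $\sN$. Invariance of $\omega$ under $\delta$ gives
\[
\omega(b_{ii}\tens\I)=h(b_{ii})=\frac{\Tr Q^2}{\Tr Q}.
\]
On the other hand, \eqref{adjoint} applied to $\bar{u}$ yields
\[
\sum_{i,j}(Q_iQ_j)^{-1/2}\,\bar{u}_{ij}\act(b_{ij}\tens\I)=\sum_kQ_k^{-1}(u^*bu)_{kk}\tens\I=n\I.
\]
We apply $\omega$ and use its invariance under $\hh{\delta}$. The result is
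\[
n=\sum_iQ_i^{-1}\,\omega(b_{ii}\tens\I)=\Tr Q^2.
\]
Since $\Tr Q=\tfrac12\Tr(Q+Q^{-1})\geq n$, we obtain $\Tr(Q-\I)^2=2n-2\Tr Q\leq0$. Hence $Q=\I$.
\end{proof}

\section{Complex semisimple quantum groups}\label{qSect}

In this section we make no assumption on the stabilizer. Let $K$ be a simply connected compact semisimple Lie group with maximal torus $T$, weight lattice $P$ and root lattice $R$. Let $\rho$ be half the sum of the positive roots. Fix $0<q<1$ and let $\GG=K_q$. Then $\DD$ is the $q$-deformation of the complexification of $K$.

The irreducible representations of $K_q$ are labeled by dominant weights and have the classical dimensions and fusion rules. We use orthonormal bases of weight vectors, reserve the index $0$ for the highest weight vector, and write $\mu_j$ for the weight of the $j$-th vector. We need the following facts (see \cite{NT,KoSo}).
\begin{itemize}
\item[(F1)] We have $Q_j=q^{-(2\rho,\mu_j)}$. So in an irreducible representation $Q_j<Q_0$ for $j\neq0$.
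\item[(F2)] Put $z_j=u^\rho_{0j}$ and $a=z_0$. Then $az_j=q^{(\rho,\rho-\mu_j)}z_ja$, and the exponent is positive for $j\neq0$.
\item[(F3)] Each simple root $s$ gives a quantum subgroup $\mathrm{SU}_{q_s}(2)\subset K_q$. The restriction of $a$ to it is the standard generator $\alpha$. A representation which is trivial on all these subgroups is trivial.
\item[(F4)] The separable \cst-algebra $\C(T\backslash K_q)$ has only finitely many irreducible representations up to equivalence, one for each element of the Weyl group \cite{SD}.
\end{itemize}
Classically the map $x\mapsto a\act x$ corresponds to translation by a regular element of the split torus, that is, to the geodesic flow.

\subsection{Compactness of the geodesic flow}

Left translations of $K_q$ by elements $t\in T$ act on the first leg of $\Linf(\DD)$. We denote these automorphisms by $\ell_t$. On $\cN$ they are obtained by evaluating the first leg of $\delta$ at $t$, so they preserve $\sN$ and every invariant normal state. The formula for $\hh{\delta}$ gives
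\begin{equation}\label{weights}
\ell_t(u_{ij}\act x)=t^{\mu_i-\mu_j}\,u_{ij}\act\ell_t(x).
\end{equation}
For $\nu\in P$ let $\sN_\nu=\{x\in\sN\mid\ell_t(x)=t^\nu x\text{ for all }t\in T\}$.

\begin{lemma}\label{atomic}
For every coideal $\sN$ of $\DD$ the von Neumann algebra $\sN_0$ is atomic.
\end{lemma}

\begin{proof}
Recall that a \cst-algebra is \emph{scattered} if its bidual is atomic. A separable \cst-algebra with countably many irreducible representations is scattered, and so is every \cst-subalgebra of a scattered one \cite{Jensen,Chu}. By (F4), all \cst-subalgebras of $\C(T\backslash K_q)\tens\B(\sH_\beta)$ are scattered.

Let $\pi_\beta\colon\Linf(\DD)\to\Linf(K_q)\tens\B(\sH_\beta)$ be the projection onto the $\beta$-component. Averaging over $T$ shows that $\cN\cap\sN_0$ is weakly dense in $\sN_0$. Its image under $\pi_\beta$ lies in $\C(T\backslash K_q)\tens\B(\sH_\beta)$. Hence $\pi_\beta(\sN_0)$ is the weak closure of a scattered \cst-algebra, so it is atomic. Each $\pi_\beta(\sN_0)$ is isomorphic to a direct summand of $\sN_0$, and the maps $\pi_\beta$ separate points. The lemma follows.
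\end{proof}

\begin{proposition}\label{compact}
Let $\sN$ have finite volume. Then for every vector $\eta$ in the Koopman representation the sets $\{a^n\eta\}_{n\geq0}$ and $\{a^{*n}\eta\}_{n\geq0}$ are relatively compact in norm.
\end{proposition}

\begin{proof}
Let $\omega$ be the invariant state and $(\sigma_r)_{r\in\mathbb{R}}$ its modular group. Both $a$ and $a^*$ are diagonal entries of unitary representations, so they act on $\sN$ by unital completely positive maps. In particular both commute with the closure of $\Lambda(x)\mapsto\Lambda(x^*)$. As they are adjoint to each other on $\sH$, they commute with the modular operator. Thus $a\act\,\cdot\,$ and $a^*\act\,\cdot\,$ commute with every $\sigma_r$. By \eqref{weights} they also commute with every $\ell_t$. Consequently they preserve each of the sets
\[
X_{\nu,s}=\bigl\{y\in\sN_\nu\bigm|\|y\|\leq1\text{ and }\sigma_r(y)=s^{ir}y\text{ for all }r\bigr\},\qquad\nu\in P,\ s>0.
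\]
Since $a$ is a contraction, it is enough to prove that the sets $\Lambda(X_{\nu,s})$ span a dense subspace of $\sH$ and that each of them is totally bounded.

By Lemma \ref{atomic} we can diagonalize the density of $\omega$ on $\sN_0$. This gives orthogonal minimal projections $e_k\in\sN_0$ with sum $\I$ which lie in the centralizer of $\omega|_{\sN_0}$. Since $\omega$ is $T$-invariant, they lie in the centralizer of $\omega$.

Each space $e_k\sN_\nu e_l$ has dimension at most one. Indeed, let $x,y$ belong to it with $\|x\|=1$. Then $x^*x=e_l$ and $yx^*\in\CC e_k$, so $y=(yx^*)x\in\CC x$. The space is invariant under the modular group, so its unit ball is contained in some $X_{\nu,s}$. This proves the density statement.

Now let $p$ be a finite sum of the $e_k$ and let $y\in X_{\nu,s}$. Clearly $\|\Lambda(y(\I-p))\|^2\leq\omega(\I-p)$. The element $y'=(\I-p)yp$ belongs to $X_{\nu,s}$, so the KMS condition gives
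\[
\|\Lambda(y')\|^2=\omega(y'^*y')=s^{-1}\omega(y'y'^*)\leq s^{-1}\omega(\I-p).
\]
Thus $\Lambda(X_{\nu,s})$ lies within distance $(1+s^{-1/2})\,\omega(\I-p)^{1/2}$ of the unit ball of the finite-dimensional space $\Lambda(p\sN_\nu p)$. Letting $p$ increase to $\I$ finishes the proof.
\end{proof}

\subsection{The highest weight matrix element}

In the standard representation of $\Pol(\mathrm{SU}_q(2))$ on $\ell^2(\mathbb{Z}_+)$ we have
\begin{equation}\label{shift}
\alpha\,\xi_n=\sqrt{1-q^{2n}}\,\xi_{n-1},\qquad\alpha\,\xi_0=0.
\end{equation}
The powers of $\alpha^*$ tend to zero weakly, but not strongly. We need a version of the second property which holds in every rank and every representation.

\begin{lemma}\label{nodecay}
Consider a unital $*$-representation of $\Pol(K_q)$ on a Hilbert space. Let $\sK$ be a closed subspace invariant under all the operators $z_j^*$. If $a^{*n}\to0$ strongly on $\sK$, then $\sK=\{0\}$.
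\end{lemma}

\begin{proof}
Let $J$ be the set of non-zero indices of $u^\rho$. For $\mathbf{i}\in J^m$ put $z_{\mathbf{i}}=z_{i_1}\dotsm z_{i_m}$. We first show that
\begin{equation}\label{tail}
\sum_{m\geq0}\Bigl\|\sum_{\mathbf{i}\in J^m}z_{\mathbf{i}}z_{\mathbf{i}}^*\Bigr\|<\infty.
\end{equation}
Let $\kappa=\max_{j\in J}Q_j/Q_0$, which is smaller than $1$ by (F1). Let $U$ be the $m$-th tensor power of $u^\rho$, and let $E$ be the spectral projection of $Q^{\tens m}$ for the interval $[0,\kappa^mQ_0^m]$. The inner sum in \eqref{tail} is dominated by the diagonal entry of $U(E\tens\I)U^*$ at the highest weight vector. That vector generates a copy of $u^{m\rho}$, and this subspace is invariant under $E$. So the entry equals $\sum_lu^{m\rho}_{0l}(u^{m\rho}_{0l})^*$, where $l$ runs over those indices of $u^{m\rho}$ for which $Q_l/Q_0\leq\kappa^m$. By \eqref{twisted} we have $\|u^{m\rho}_{0l}\|^2\leq Q_l/Q_0$. Hence the $m$-th term of \eqref{tail} is at most $\kappa^m\dim\sH_{m\rho}$. The dimension is a polynomial in $m$, which proves \eqref{tail}.

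Since $\sum_jz_jz_j^*=\I$, the sum of $ZZ^*$ over all words $Z$ of length $n$ in the letters $a$ and $z_j$, $j\in J$, is also $\I$. Such a word has the form
\[
Z=a^{k_1}z_{i_1}a^{k_2}z_{i_2}\dotsm a^{k_m}z_{i_m}a^{k_{m+1}},\qquad\mathbf{i}\in J^m.
\]
Let $r=\max_{j\in J}q^{(\rho,\rho-\mu_j)}<1$. By (F2), $Z=c\,z_{\mathbf{i}}a^{n-m}$ with $0<c\leq r^{mk_1+(m-1)k_2+\dotsb+k_m}$. For fixed $\mathbf{i}$ the sum of the numbers $c^2$ over all exponents is at most $C=\prod_{k\geq1}(1-r^{2k})^{-1}$. Therefore, for $\eta\in\sK$,
\[
\|\eta\|^2\leq C\sum_{m=0}^n\sum_{\mathbf{i}\in J^m}\bigl\|a^{*(n-m)}z_{\mathbf{i}}^*\eta\bigr\|^2.
\]
For fixed $m$ the inner sum tends to zero as $n\to\infty$, because $z_{\mathbf{i}}^*\eta\in\sK$. By \eqref{tail} and dominated convergence the right hand side tends to zero. Hence $\eta=0$.
\end{proof}

\begin{proposition}\label{unipotent}
Let $\sN$ have finite volume. Then the map $x\mapsto a\act x$ is injective on $\sN$, and
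\[
u^\rho_{0j}\act x=u^\rho_{j0}\act x=0\qquad\text{for all }x\in\sN\text{ and }j\neq0.
\]
\end{proposition}

\begin{proof}
Decompose the space of the Koopman representation as $\sH=\sH_{\mathrm{u}}\oplus\sK$, where the contraction $a$ is unitary on $\sH_{\mathrm{u}}$ and completely non-unitary on $\sK$. The powers of a completely non-unitary contraction tend to zero weakly \cite{Foguel}. By Proposition \ref{compact} we conclude that $a^{*n}\to0$ strongly on $\sK$.

For $\eta\in\sH_{\mathrm{u}}$ we have $\|a\eta\|=\|\eta\|$, so the first identity of \eqref{twisted} gives $z_j\eta=0$ for $j\neq0$. Thus $\sH_{\mathrm{u}}$ is invariant under all $z_j$, and $\sK$ is invariant under all $z_j^*$. By Lemma \ref{nodecay} we have $\sK=\{0\}$. In other words $a$ is unitary on $\sH$ and $z_j=0$ on $\sH$ for $j\neq0$. The proposition follows, since $\Lambda$ is injective and $u^\rho_{j0}\act x=(u^\rho_{0j}\act x^*)^*$.
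\end{proof}

\subsection{The density theorem}

A function on the finite group $P/R$ defines a central element of $\ell^\infty(\hh{K_q})$, whose $\beta$-component is the value of the function at the class of $\beta$. In this way $\C(P/R)$ becomes a Hopf subalgebra of $\Linf(\DD)$, so $P/R$ is a quotient group of $\DD$.

\begin{theorem}\label{density}
Let $\DD$ be the quantum double of $K_q$, where $0<q<1$. A coideal $\sN$ of $\DD$ has finite volume if and only if $\sN=\C(P/P')$ for a subgroup $P'$ with $R\subset P'\subset P$.
\end{theorem}

\begin{proof}
The algebras $\C(P/P')$ are exactly the coideals contained in $\C(P/R)$, and they carry the uniform measure. So we must show that a coideal $\sN$ of finite volume is contained in $\C(P/R)$.

We first prove that $K_q$ acts trivially on $\sN$. Take $u=u^\rho$ and $i=j=0$ in \eqref{YD}. By Proposition \ref{unipotent} only one term survives on each side:
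\begin{equation}\label{normal}
\delta(a\act x)(a\tens\I)=(a\tens\I)\bigl(\id\tens(a\act\,\cdot\,)\bigr)\delta(x),\qquad x\in\sN.
\end{equation}
Suppose that $\delta$ is not trivial on $\sN$. Then there are a non-trivial irreducible representation $v$ and linearly independent elements $x_m\in\cN$ with $\delta(x_m)=\sum_nv_{mn}\tens x_n$. Equation \eqref{normal} becomes
\[
\sum_nav_{mn}\tens(a\act x_n)=\delta(a\act x_m)(a\tens\I).
\]
The right hand side belongs to $\Pol(K_q)a\odot\sN$, and the elements $a\act x_n$ are linearly independent. Therefore $av_{mn}\in\Pol(K_q)a$ for all $m$ and $n$.

By (F3) the restriction of $v$ to some $\mathrm{SU}_{q_s}(2)$ contains the representation of spin $k/2$ for some $k\geq1$. One of the matrix elements of the latter is $\alpha^{*k}$. Hence $\alpha\alpha^{*k}\in\Pol(\mathrm{SU}_{q_s}(2))\,\alpha$. This is impossible: in the representation \eqref{shift} the operator $\alpha$ annihilates $\xi_0$, while $\alpha\alpha^{*k}$ does not.

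Thus $\delta(x)=\I\tens x$ for $x\in\sN$, which means that $\sN\subset\I\tens\ell^\infty(\hh{K_q})$. Relation \eqref{YD} now says that the matrix $(u^\beta_{ij}\act x)_{i,j}$ commutes with $u^\beta$. By irreducibility $u^\beta_{ij}\act x=\delta_{ij}\gamma_\beta(x)$ for some map $\gamma_\beta\colon\sN\to\sN$. The module property shows that $\gamma_\beta\circ\gamma_{\beta'}=\gamma_{\beta''}$ whenever $\beta''$ occurs in $\beta\tens\beta'$. The universal grading group of the fusion rules of $K$ is the dual of the center of $K$ \cite{Muger}, which is $P/R$. So $\gamma_\beta$ depends only on the class of $\beta$ in $P/R$.

Finally let $x=\I\tens y\in\sN$. Applying $\hh{\varepsilon}$ to the last leg of $\hh{\delta}(x)$ we obtain
\[
u^\beta(y_\beta\tens\I)u^{\beta*}=\I\tens(\id\tens\hh{\varepsilon})\gamma_\beta(x).
\]
The right hand side is a scalar depending only on the class of $\beta$. Hence the same holds for $y_\beta$, and $x\in\C(P/R)$.
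\end{proof}

\begin{remark}
For the quantum Lorentz group the only coideals of finite volume are $\CC$ and $\CC^2$. For coideals of quotient type, Theorem \ref{density} says that a closed quantum subgroup of $\DD$ of finite covolume, discrete or not, is the preimage of a subgroup of $P/R$.
\end{remark}

\section{A homogeneous space of finite volume which is not embeddable}\label{exSect}

In the proof that $K_q$ acts trivially, the inclusion $\sN\subset\Linf(\DD)$ was needed only for ergodicity and for Lemma \ref{atomic}. The following example shows that the conclusion fails for general ergodic actions. It is obtained by moving the lattice of \cite{BCV} along a monoidal equivalence.

\begin{example}
Let $q+q^{-1}=n$ be an even integer, $n\geq4$. By \cite{BRV}, $\mathrm{SU}_q(2)$ is monoidally equivalent to the free orthogonal quantum group defined by the standard symplectic $n\times n$ matrix, which is of Kac type. The link algebra of this equivalence is spanned by the entries of rectangular unitary matrices $y^\beta$ whose rows are indexed by the basis of $\sH_\beta$. It carries the ergodic action
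\[
\delta(y^\beta_{ik})=\sum_ju^\beta_{ij}\tens y^\beta_{jk}
\]
of $\mathrm{SU}_q(2)$ with a faithful invariant state $\omega$. Let $\sN$ be the von Neumann algebra it generates in the GNS representation of $\omega$. The formula
\[
u^\beta_{ij}\act x=\sum_ky^\beta_{ik}\,x\,y^{\beta*}_{jk}
\]
defines an action of the dual of $\mathrm{SU}_q(2)$ on $\sN$ which satisfies \eqref{YD}. Together the two actions form an ergodic action of the quantum Lorentz group (see \cite[Section 2]{DCK}).

Since the second quantum group is of Kac type, the orthogonality relations of \cite{BRV} give $\omega(y^\beta_{ik}x)=Q_i\,\omega(xy^\beta_{ik})$, and the analog of \eqref{twisted} reads $\sum_ky^{\beta*}_{jk}y^\beta_{ik}=\delta_{ij}Q_i^{-1}\I$. Hence
\[
\omega(u^\beta_{ij}\act x)=Q_i\,\omega\Bigl(x\sum_ky^{\beta*}_{jk}y^\beta_{ik}\Bigr)=\delta_{ij}\,\omega(x).
\]
So $\sN$ is an infinite-dimensional homogeneous space of the quantum Lorentz group with an invariant normal state. By Theorem \ref{density} it is not isomorphic to a coideal.
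\end{example}

\end{document}
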